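\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ku}{\overline{\kappa}}
\newcommand{\kl}{\underline{\kappa}}

\begin{document}

\title{A direct proof of large deviation principles for Gibbs distributions
with singular interaction and weakly confining potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the large deviation principles (LDPs) of Dupuis,
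Laschos and Ramanan for the empirical measure of $n$ particles with a singular
pair interaction and a weakly confining potential. Under the original
hypotheses, one argument covers the inverse temperatures $\beta_n=n$ and
$\beta_n/n\to\infty$, in both the weak and the Wasserstein-type topologies.
Probabilities are estimated directly, using Markov's inequality, the law of
large numbers and the dual formula for relative entropy. The proof needs no
control representation, no Laplace principle, no appeal to Sanov's theorem and
no compactness argument for laws of random measures.
\end{abstract}

\section{Introduction}

\subsection{The problem and the contribution}

Let $n$ particles in $\R^d$ be placed in a potential
$V:\R^d\to(-\infty,\infty]$, and let each pair interact through
$W:\R^d\times\R^d\to(-\infty,\infty]$. The energy and the empirical measure of
a configuration $(x_1,\dots,x_n)$ are
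\[
H_n:=\frac1n\sum_{i=1}^nV(x_i)+\frac1{2n^2}\sum_{i\ne j}W(x_i,x_j),
\qquad L_n:=\frac1n\sum_{i=1}^n\delta_{x_i},
\]
where $\sum_{i\neq j}$ runs over ordered pairs. Fix a $\sigma$-finite Borel
measure $\ell$ on $\R^d$ without atoms. The Gibbs distribution at inverse
temperature $\beta_n$ is
\[
P_n:=Z_n^{-1}e^{-\beta_nH_n}\,\ell^{\otimes n},
\]
with $Z_n$ the normalizing constant, and $Q_n$ denotes the law of $L_n$ under
$P_n$.

Dupuis, Laschos and Ramanan \cite[Theorems 2.7 and 2.9]{DLR} proved that
$\{Q_n\}$ satisfies an LDP with speed $\beta_n$ when $\beta_n=n$ and when
$\beta_n/n\to\infty$. Their potentials are only lower semicontinuous (lsc),
$V$ need not diverge at infinity, and the topology may be stronger than the
weak one. Their proof represents exponential integrals as values of stochastic
control problems, and then analyzes the limits of the controls in each regime.

We prove both theorems in full, without using any result of \cite{DLR}. The
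proof, which occupies Sections \ref{sec:prelim} and \ref{sec:proof}, is shorter
for three reasons.
\begin{enumerate}
\item The free energy is a supremum of continuous functionals whose exponential
moments can be bounded in one line. A single application of Markov's inequality
thus handles the singular interaction and the entropy together, in both regimes.
\item The confinement hypotheses are needed only to bound the tail of one real
random variable, $\int\gamma\,dL_n$. For $\beta_n=n$ the hypothesis concerns
measures on pairs with equal marginals, and conditioning $P_n$ on the tail event
produces such a measure. For $\beta_n/n\to\infty$ the hypothesis gives a
pointwise inequality that we simply integrate.
\item Compactness of the level sets and the passage to stronger topologies
follow from the tail bound and the lower bound. They need no estimates of their
own, whereas \cite[Section 3.2 and Lemma 5.3]{DLR} treats them separately.
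\end{enumerate}

\subsection{Discussion of related results}

The results of \cite{DLR} extend those of \cite{BG,CGZ}, and several other
proofs of parts of them have since appeared. The closest, and the simplest
known to us that treats both regimes, is due to Garc\'{\i}a-Zelada \cite{GZ}.
It derives a Laplace principle from the Gibbs variational formula by extracting
limits of laws of random measures. It quotes two lemmas on entropy that amount
to the upper bound and the exponential tightness in Sanov's theorem. That result
allows more general spaces and energies, but it concerns the weak topology. For
$\beta_n/n\to\infty$ it also requires empirical measures of bounded energy to
be relatively compact, which fails in \cite[Example 2.12]{DLR}. Berman
\cite{Ber} gives a related argument on compact spaces, based on
$\Gamma$-convergence.

For $\beta_n=n$, Liu and Wu \cite{LW} allow interactions that are merely
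measurable; see also \cite{HHMT}. They combine Sanov's theorem with exponential
approximation and a decoupling inequality. Their Wasserstein LDP assumes
exponential moments of the one-particle reference measure, so it does not cover
confinement that comes from $W$. For a treatment of Coulomb and Riesz kernels
that starts from Sanov's theorem, see \cite[Section 3.2]{Ser}.

The individual devices below are classical. Our contribution is to show that
they suffice for the full theorems, with none of the machinery just described.
Truncating the kernel for the upper bound goes back to \cite{BG}, and we merge
it with the usual Chebyshev proof of Sanov's upper bound. The lower bound is the
standard change of measure, as in \cite[Section 3.1]{LW}, preceded by a
truncation of densities as in \cite{DLR,GZ}. Conditioning on an event and then
using superadditivity of relative entropy is an idea of Csisz\'ar \cite{Csi}.
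The use of pair marginals and the three-way splitting of $\R^d$ in Lemma
\ref{lem:tight} come from \cite[Lemmas 4.5 and 5.2]{DLR}, where they are applied
to controls. Section \ref{subs:end} is the standard argument behind
\cite[Lemma 1.2.18 and Corollary 4.2.6]{DZ}.

\section{Assumptions and main results}

This section restates the hypotheses and theorems of \cite{DLR}. We use the
convention $0\cdot\infty=0$. The first assumption is always in force.

\begin{assumption}\label{A}
The functions $V$ and $W$ are lsc. For some $a\in[0,1)$ we have
$\int e^{-(1-a)V}d\ell<\infty$, and both $V$ and
\[
G(x,y):=W(x,y)+aV(x)+aV(y)
\]
are bounded below. Moreover, the function $U(x,y):=W(x,y)+V(x)+V(y)$ satisfies
$\int_{A_0\times A_0}U\,d\ell^{\otimes2}<\infty$ for some Borel set $A_0$ with
$\ell(A_0)>0$.
\end{assumption}

The last condition forces $V<\infty$ $\ell$-a.e.\ on $A_0$. Hence there is a
probability measure $\pi$ proportional to $e^{-(1-a)V}\ell$, and $\pi(A_0)>0$.
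In \cite{DLR}, $V$ is normalized so that $\pi=e^{-(1-a)V}\ell$.

\subsection{Notation}

We write $\mu(h)$ for $\int h\,d\mu$, and $\cP$ for the set of probability
measures on $\R^d$. The L\'evy--Prohorov metric $d_w$ induces the weak topology
on $\cP$. The relative entropy $\cR(\mu|\nu)$ equals $\mu(\log(d\mu/d\nu))$ if
$\mu\ll\nu$, and $\infty$ otherwise.

Let $\Psi$ be the class of continuous $\psi:\R^d\to[0,\infty)$ with
$\psi(x)\to\infty$ as $\|x\|\to\infty$. Let $\Phi$ be the class of lsc
$\phi:[0,\infty)\to\R$ with $\phi(s)/s\to\infty$ as $s\to\infty$. For
$\psi\in\Psi$, set
\[
\cP_\psi:=\{\mu\in\cP:\mu(\psi)<\infty\},\qquad
d_\psi(\mu,\nu):=d_w(\mu,\nu)+|\mu(\psi)-\nu(\psi)|.
\]
The choice $\psi(x)=\|x\|^p$, $p\geq1$, gives the $p$-Wasserstein topology. We
also allow $\psi=0$, for which $(\cP_\psi,d_\psi)=(\cP,d_w)$. In every case
$L_n$ is a continuous map from $\R^{dn}$ to $\cP_\psi$.

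\begin{definition}
Borel probability measures $Q_n$ on a metric space $S$ satisfy an LDP with speed
$\beta_n$ and rate function $I:S\to[0,\infty]$ if the sets $\{I\le s\}$,
$s<\infty$, are compact, and
\[
\liminf_{n\to\infty}\frac1{\beta_n}\log Q_n(O)\ge-\inf_OI,\qquad
\limsup_{n\to\infty}\frac1{\beta_n}\log Q_n(\Gamma)\le-\inf_\Gamma I
\]
for all open $O\subset S$ and all closed $\Gamma\subset S$.
\end{definition}

\subsection{The case $\beta_n=n$}

Define $\cI(\mu):=\frac12\mu^{\otimes2}(G)+\cR(\mu|\pi)$. The stronger
topologies require a further condition.

\begin{assumption}\label{B}
There are $\phi\in\Phi$ and $C\in\R$ such that $\gamma:=\phi\circ\psi$ satisfies
\begin{equation}\label{eq:B}
\mu(\gamma)\le\tfrac12\zeta(G)+\cR(\zeta|\pi^{\otimes2})+C
\end{equation}
whenever $\zeta$ is a probability measure on $\R^d\times\R^d$ with both
marginals equal to $\mu$.
\end{assumption}

\begin{theorem}\label{thm:1}
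Let $\beta_n=n$ and let Assumption \ref{A} hold. Then $\{Q_n\}$ satisfies an LDP
on $(\cP,d_w)$ with speed $n$ and rate function $\cI-\inf_\cP\cI$. If Assumption
\ref{B} also holds for some $\psi\in\Psi$, then the LDP holds on
$(\cP_\psi,d_\psi)$ with rate function $\cI-\inf_{\cP_\psi}\cI$.
\end{theorem}

\subsection{The case $\beta_n/n\to\infty$}

Define $\cJ(\mu):=\frac12\mu^{\otimes2}(U)$. We refer to the parts of the next
assumption as C1, C2 and C3.

\begin{assumption}\label{C}
\leavevmode
\begin{enumerate}
\item There are a lsc function $\gamma:\R^d\to\R$ with $\gamma(x)\to\infty$ as
$\|x\|\to\infty$, a Borel set $A$, radii $r_n\to\infty$ and $C\in\R$ with the
following property. Set $A_n^1:=A\cap B(0,r_n)$ and
$A_n^2:=A\setminus B(0,r_n)$. For all $x,y$, all $n$ and all configurations of
$n$ distinct points,
\begin{align}
\gamma(x)1_{A^c}(x)+\gamma(y)1_{A^c}(y)&\le U(x,y)+C,\label{eq:C11}\\
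L_n(\gamma1_{A_n^1})&\le\frac1{n^2}\sum_{i\ne j}
U(x_i,x_j)1_{A_n^1}(x_i)1_{A_n^1}(x_j)+C,\label{eq:C12}\\
\int_{A_n^2}e^{\beta_n\gamma/n}\,d\pi&\le e^{C\beta_n/n}.\label{eq:C13}
\end{align}
\item Every $\mu\in\cP$ with $\cJ(\mu)<\infty$ is the weak limit of probability
measures $\mu_k\ll\ell$ with $\cJ(\mu_k)\to\cJ(\mu)$.
\item The function $\gamma$ in part 1 equals $\phi\circ\psi$ for some
$\phi\in\Phi$.
\end{enumerate}
\end{assumption}

In \cite{DLR} the function $\gamma$ in C1 is also taken to be radial, which we
do not need.

\begin{theorem}\label{thm:2}
Let $\beta_n/n\to\infty$ and let Assumptions \ref{A}, C1 and C2 hold. Then
$\{Q_n\}$ satisfies an LDP on $(\cP,d_w)$ with speed $\beta_n$ and rate function
$\cJ-\inf_\cP\cJ$. If C3 also holds for some $\psi\in\Psi$, then the LDP holds
on $(\cP_\psi,d_\psi)$ with rate function $\cJ-\inf_{\cP_\psi}\cJ$.
\end{theorem}

The proof also shows that $0<Z_n<\infty$ for all large $n$.

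\subsection{Outline}

Section \ref{sec:prelim} lists the textbook facts that we use and identifies a
family of compact sets. Section \ref{sec:proof} establishes three estimates and
deduces both theorems from them.

\section{Preliminaries}\label{sec:prelim}

We use the following standard facts about probability measures on Euclidean
spaces. Here $C_b$ denotes the bounded continuous functions.
\begin{itemize}
\item[(F1)] The Donsker--Varadhan formula \cite[Lemma 1.4.3(a)]{DE}:
$\cR(\mu|\nu)=\sup\{\mu(f):f\in C_b,\ \nu(e^f)=1\}$.
\item[(F2)] A lsc function $h\ge0$ is the increasing limit of nonnegative
functions in $C_b$. In particular, $\mu\mapsto\mu(h)$ is weakly lsc.
\item[(F3)] A tight, weakly closed subset of $\cP$ is weakly compact, and the
map $\mu\mapsto\mu^{\otimes2}$ is weakly continuous
\cite[Theorems 5.1 and 2.8]{Bil}.
\item[(F4)] The law of large numbers: under $\mu^{\otimes n}$, we have
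$L_n\to\mu$ weakly in probability \cite[Theorem 11.4.1]{Dud}, and
$L_n(h)\to\mu(h)$ in probability for each $h\in L^1(\mu)$.
\end{itemize}

\begin{lemma}\label{lem:compact}
Let $\psi\in\Psi\cup\{0\}$, and let $\gamma\ge0$ be lsc with
$\gamma(x)/(1+\psi(x))\to\infty$ as $\|x\|\to\infty$. For each $t\geq0$, the set
$K:=\{\mu\in\cP:\mu(\gamma)\le t\}$ is a compact subset of $(\cP_\psi,d_\psi)$.
\end{lemma}

\begin{proof}
The set $K$ is tight by Markov's inequality and weakly closed by (F2), so it is
weakly compact. Given $\varepsilon>0$, there is $k$ such that
$\psi\le k+\varepsilon\gamma$ everywhere, and then
$0\le\mu(\psi)-\mu(\psi\wedge k)\le\varepsilon t$ for $\mu\in K$. On $K$, the map
$\mu\mapsto\mu(\psi)$ is therefore finite and a uniform limit of weakly
continuous maps. Hence $d_\psi$ and $d_w$ induce the same topology on $K$.
\end{proof}

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:proof}

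We fix one of the four assertions, assume its hypotheses, and write
$S:=(\cP_\psi,d_\psi)$, with $\psi=0$ for the weak topology.

\subsection{A common form for the two regimes}

Adding constants to $V$, $W$ and $\gamma$ leaves $\pi$ and $P_n$ unchanged,
shifts $\cI$ and $\cJ$ by constants, and preserves
\eqref{eq:B}--\eqref{eq:C13} up to the value of $C$. Also, $\gamma$ is bounded
below, since it is lsc and diverges at infinity. We may thus assume that $V$,
$G$, $\gamma$ and $C$ are nonnegative, and then so is $U$. We take
$\ell(A_0)<\infty$, as $\sigma$-finiteness allows, so that $U$ remains
integrable on $A_0\times A_0$.

Put $\theta_n:=n/\beta_n$ and $b_n:=(1-a)(1-\theta_n)+a/n$, and let $\theta$ and
$b$ be their limits. Thus $(\theta,b)=(1,0)$ in Theorem \ref{thm:1} and
$(\theta,b)=(0,1-a)$ in Theorem \ref{thm:2}. We consider only $n\ge2$ so large
that $b_n\ge b/2$. Define
\[
E_n:=\frac1{2n^2}\sum_{i\ne j}G(x_i,x_j)+b_nL_n(V)\ \ge0,\qquad
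M_n(\Gamma):=\int_{\{L_n\in\Gamma\}}e^{-\beta_nE_n}\,d\pi^{\otimes n}.
\]
If every $V(x_i)$ is finite, then $\beta_nH_n=\beta_nE_n+(1-a)\sum_iV(x_i)$.
The remaining configurations have $H_n=\infty$ and are $\pi^{\otimes n}$-null.
Hence $Z_n$ is a positive multiple of $M_n(S)\le1$, and $Q_n=M_n/M_n(S)$
whenever $M_n(S)>0$.

The limiting energy and free energy are
\[
\cE(\mu):=\tfrac12\mu^{\otimes2}(G)+b\,\mu(V),\qquad
\cF(\mu):=\cE(\mu)+\theta\,\cR(\mu|\pi).
\]
Then $\cF=\cI$ if $\theta=1$, and $\cF=\cJ$ if $\theta=0$. The measure
$\pi(\cdot\,|A_0)$ has bounded densities with respect to both $\ell$ and $\pi$,
so $\cF$ is finite there by Assumption \ref{A}. Thus $0\le\inf\cF<\infty$.

Finally, let $\ku(\Gamma)$ and $\kl(\Gamma)$ be the upper and lower limits of
$\beta_n^{-1}\log M_n(\Gamma)$. Since $\beta_n\to\infty$,
\begin{equation}\label{eq:union}
\ku(\Gamma\cup\Gamma')\le\max\{\ku(\Gamma),\ku(\Gamma')\},\qquad
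\kl(\Gamma\cup\Gamma')\le\max\{\kl(\Gamma),\ku(\Gamma')\}.
\end{equation}

\subsection{Exponential tightness}

\begin{lemma}\label{lem:tight}
For each $s<\infty$ there is a compact set $K_s\subset S$ with
$\ku(\cP\setminus K_s)\le-s$.
\end{lemma}

\begin{proof}
In each case below, $\gamma$ satisfies the hypotheses of Lemma
\ref{lem:compact}. It therefore suffices to show that
$\limsup_n\beta_n^{-1}\log z_n\to-\infty$ as $t\to\infty$, where
\[
T:=\{L_n(\gamma)>t\},\qquad z_n:=\int_Te^{-\beta_nE_n}\,d\pi^{\otimes n}.
\]

\emph{Case 1: $\beta_n=n$ and $\psi=0$.} Choose radii $s_k\uparrow\infty$ with
$\pi(\|x\|>s_k)\le e^{-2k}$, and let $\gamma(x):=\#\{k\ge1:\|x\|>s_k\}$. This
function is lsc and diverges at infinity, and
$\pi(e^\gamma)\le\sum_{k\ge0}e^{-k}<e$. By Markov's inequality,
$z_n\le e^{-nt}\pi(e^\gamma)^n\le e^{n(1-t)}$.

\emph{Case 2: $\beta_n=n$ and Assumption \ref{B} holds.} We may suppose that
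$z_n>0$. The conditioned Gibbs distribution
$\bar P:=z_n^{-1}1_Te^{-nE_n}\pi^{\otimes n}$ is invariant under permutations of
the particles. Under $\bar P$, all pairs $(x_i,x_j)$ with $i\ne j$ therefore
have the same law $\zeta$. The two marginals of $\zeta$ are the same measure
$\mu$, and $\mu(\gamma)=\bar P(L_n(\gamma))\ge t$.

Let $m:=\lfloor n/2\rfloor$. If $f\in C_b(\R^{2d})$ and
$\pi^{\otimes2}(e^f)=1$, then (F1) applied to $\sum_{k=1}^mf(x_{2k-1},x_{2k})$
gives $\cR(\bar P|\pi^{\otimes n})\ge m\,\zeta(f)$. Taking the supremum over $f$
yields $\cR(\bar P|\pi^{\otimes n})\ge m\,\cR(\zeta|\pi^{\otimes2})$. Also
$\bar P(E_n)<\infty$, because $ue^{-nu}$ is bounded for $u\ge0$. The definition
of relative entropy, the inequality $n-1\ge m$ and \eqref{eq:B} now give
\[
-\log z_n=n\bar P(E_n)+\cR(\bar P|\pi^{\otimes n})
\ge\frac{n-1}2\,\zeta(G)+m\,\cR(\zeta|\pi^{\otimes2})\ge m(t-C).
\]
Hence $\limsup_nn^{-1}\log z_n\le(C-t)/2$.

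\emph{Case 3: $\beta_n/n\to\infty$.} Take $\gamma$ from C1; when $\psi\ne0$,
Lemma \ref{lem:compact} applies because of C3. Since $1-a=b\le2b_n$, we have
$n^{-2}\sum_{i\ne j}U(x_i,x_j)\le4E_n$. Summing \eqref{eq:C11} over the pairs
$(x_i,x_j)$, $i\ne j$, and using $2n(n-1)\geq n^2$, we obtain
$L_n(\gamma1_{A^c})\le4E_n+C$. By \eqref{eq:C12}, the same bound holds for
$L_n(\gamma1_{A_n^1})$ when the points are distinct. As $\pi$ has no atoms,
\[
L_n(\gamma)\le8E_n+2C+L_n(\gamma1_{A_n^2})\qquad\pi^{\otimes n}\text{-a.e.}
\]
Thus $-E_n\le(2C-t)/8+L_n(\gamma1_{A_n^2})$ a.e.\ on $T$. The exponential of the
right side factorizes over the particles, so \eqref{eq:C13} gives
\[
z_n\le e^{\beta_n(2C-t)/8}\Big(1+\int_{A_n^2}e^{\beta_n\gamma/n}\,d\pi\Big)^n
\le2^ne^{\beta_n(2C-t/8)}.
\]
Hence $\limsup_n\beta_n^{-1}\log z_n\le2C-t/8$.
\end{proof}

\subsection{The upper bound for compact sets}

\begin{lemma}\label{lem:upper}
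The functional $\cF$ is weakly lsc, and $\ku(K)\le-\inf_K\cF$ for every weakly
compact $K\subset\cP$.
\end{lemma}

\begin{proof}
For bounded continuous $g$, $v$, $f$ with $0\le g\le G$, $0\le v\le V$ and
$\pi(e^f)=1$, set
\[
\Lambda(\mu):=\tfrac12\mu^{\otimes2}(g)+b\,\mu(v)+\theta\,\mu(f).
\]
Each $\Lambda$ is weakly continuous by (F3), and $\cF$ is the supremum of all
such $\Lambda$ by (F1) and (F2). Hence $\cF$ is lsc. Separating the terms $i=j$
in $L_n^{\otimes2}(g)$ gives
\[
\Lambda(L_n)\le E_n+\theta_nL_n(f)+\varepsilon_n,\qquad
\varepsilon_n:=\frac{\|g\|_\infty}{2n}+|b-b_n|\,\|v\|_\infty
+|\theta-\theta_n|\,\|f\|_\infty\to0.
\]
Since $\beta_n\theta_nL_n(f)=\sum_if(x_i)$, Markov's inequality yields
\[
M_n(\Lambda>t)\le e^{-\beta_nt}\int e^{\beta_n(\Lambda(L_n)-E_n)}\,
d\pi^{\otimes n}\le e^{-\beta_n(t-\varepsilon_n)}\pi(e^f)^n
=e^{-\beta_n(t-\varepsilon_n)}.
\]
If $t<\inf_K\cF$, then the open sets $\{\Lambda>t\}$ cover $K$. Finitely many
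suffice, so $\ku(K)\le-t$ by \eqref{eq:union}.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lem:lower}
For every weakly open $O\subset\cP$, we have $\kl(O)\ge-\inf_O\cF$.
\end{lemma}

\begin{proof}
Let $\mu\in O$ with $\cF(\mu)<\infty$. We must show that $\kl(O)\ge-\cF(\mu)$.
In doing so, we may replace $\mu$ by the terms of any sequence $\mu_k\to\mu$
with $\limsup_k\cF(\mu_k)\le\cF(\mu)$.

First, we may assume that $\mu\ll\pi$. This is automatic if $\theta=1$. If
$\theta=0$, the measures $\mu_k\ll\ell$ in C2 have $\mu_k(V)<\infty$ for large
$k$, and hence $\mu_k\ll\pi$.

Next, we may assume that $\mu(V)$ and $\cR(\mu|\pi)$ are finite. Indeed, let
$\rho:=d\mu/d\pi$, $D_k:=\{V+\rho\le k\}$ and $p_k:=\mu(D_k)$, so that
$p_k\to1$. Both quantities are finite for $\mu_k:=\mu(\cdot\,|D_k)$. Moreover,
$\mu_k\to\mu$ and $\cE(\mu_k)\le p_k^{-2}\cE(\mu)$. If $\theta=1$, then
$\log\rho\in L^1(\mu)$, and so
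$\cR(\mu_k|\pi)=p_k^{-1}\mu(1_{D_k}\log\rho)-\log p_k\to\cR(\mu|\pi)$.

Now fix $s>\cE(\mu)$ and $r>\cR(\mu|\pi)$, and let
\[
T_n:=\{L_n\in O,\ L_n(\log\rho)\le r,\ E_n\le s\}.
\]
Under $\mu^{\otimes n}$, the first two conditions hold with probability tending
to one, by (F4). The nonnegative variable $E_n$ has mean
$\frac{n-1}{2n}\mu^{\otimes2}(G)+b_n\mu(V)\to\cE(\mu)$. Markov's inequality
therefore gives $\liminf_n\mu^{\otimes n}(T_n)\ge1-\cE(\mu)/s>0$. On $T_n$, the
density of $\mu^{\otimes n}$ with respect to $\pi^{\otimes n}$ is at most
$e^{nr}$, whence
\[
M_n(O)\ge e^{-\beta_ns}\,\pi^{\otimes n}(T_n)
\ge e^{-\beta_ns-nr}\,\mu^{\otimes n}(T_n).
\]
Thus $\kl(O)\ge-s-\theta r$. Let $s\downarrow\cE(\mu)$ and
$r\downarrow\cR(\mu|\pi)$.
\end{proof}

\subsection{Completion of the proof}\label{subs:end}

Let $K_s$ be as in Lemma \ref{lem:tight}, and take complements in $\cP$. Since
$d_w\le d_\psi$, every compact subset of $S$ is weakly compact, and so has a
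weakly open complement.

\emph{Level sets.} Lemma \ref{lem:lower} applied to $K_s^c$ shows that
$\cF\ge s$ on $K_s^c$. Hence $\cF=\infty$ outside $S$. Also, $\{\cF\le s\}$ is a
subset of $K_{s+1}$ that is closed by Lemma \ref{lem:upper}, and is therefore
compact in $S$.

\emph{Closed sets.} If $\Gamma$ is closed in $S$, then $\Gamma\cap K_s$ is
compact. By Lemma \ref{lem:upper} and \eqref{eq:union},
\[
\ku(\Gamma)\le\max\{\ku(\Gamma\cap K_s),\ku(K_s^c)\}
\le\max\{-\inf_\Gamma\cF,\,-s\}.
\]

\emph{Open sets.} If $O$ is open in $S$, then $O\cup K_s^c$ is the complement of
the compact set $K_s\setminus O$, and so is weakly open. By Lemma
\ref{lem:lower} and \eqref{eq:union},
\[
-\inf_O\cF\le\kl(O\cup K_s^c)\le\max\{\kl(O),\,-s\}.
\]

Letting $s\to\infty$, we obtain $\ku(\Gamma)\le-\inf_\Gamma\cF$ and
$\kl(O)\ge-\inf_O\cF$. The choice $\Gamma=O=S$ shows that
$\beta_n^{-1}\log M_n(S)$ converges to $-\inf_S\cF=-\inf_\cP\cF$, which is
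finite. In particular, $M_n(S)>0$ for large $n$. It follows that
$Q_n=M_n/M_n(S)$ satisfies the LDP on $S$ with speed $\beta_n$ and rate function
$\cF-\inf_S\cF$. This proves Theorems \ref{thm:1} and \ref{thm:2}. \qed

\end{document}
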